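\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{A fractional Hopf Lemma without sign conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the validity of the Hopf Lemma for supersolutions of stable integro-differential equations of order $2s$, with no global or local condition on their sign. If $\gamma\in(s,2s]$ and $u^-$ is integrable against $|x-x_0|^{-n-\gamma}$ near a boundary zero $x_0$, then the Hopf Lemma holds at $x_0$ if and only if $u^+$ is not. For solutions of equations driven by the fractional Laplacian, the same criterion holds for all $\gamma\in(s,1+s)$.

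Examples show that both ranges are optimal, and that the exponent $2s$ cannot be improved even for solutions if the kernel is merely continuous away from the origin.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a necessary and sufficient condition for the Hopf Lemma to hold for supersolutions of nonlocal elliptic equations which may change sign in every neighborhood of the boundary point.

For an operator $L$ of order $2s$, the Hopf Lemma says that a nontrivial supersolution which is nonnegative in the whole space grows at least like $|x-x_0|^s$ from a boundary zero $x_0$ (see \cite{GS}, and \cite{Gr} for $C^{1,\mathrm{Dini}}$ boundaries). Dipierro, Soave and Valdinoci \cite{DSV} discovered that this is false if the sign is prescribed only near $x_0$, and that a growth condition restores it. In \cite[Theorem~1.2]{DSV} they obtain the Hopf Lemma for $Lu\ge Vu$ when $u\ge0$ in a full neighborhood of $x_0$, $u>0$ in the part of this neighborhood lying in the domain, and
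\begin{equation}\label{growth}
\limsup_{r\to0^+}\ r^{-2s}\inf_{B_{r/2}(x_r)}u=+\infty .
\end{equation}
Here $B_r(x_r)$ are interior balls touching the boundary at $x_0$. This leads to the following problem.

\begin{question}\label{Q1}
Exactly how much growth forces the Hopf Lemma? And is it necessary to know the sign of $u$ near $x_0$ at all?
\end{question}

The closest work on Question~\ref{Q1} is due to DelaTorre and Parini \cite{DP}. They consider the fractional Laplacian with zero exterior datum, under an interior sphere condition and with $u\ge0$ near $x_0$. They show that the Hopf Lemma for $u$ is equivalent to the one for its Caffarelli--Silvestre extension, which in their proof amounts to the positivity of $\int_{\R^n} u(y)|y-x_0|^{-n-2s}\,dy$. They deduce that a positive upper limit in \eqref{growth} is enough. A Hopf Lemma under a local sign condition on the extension is in \cite{FW}, and versions of the result of \cite{DSV} for the fractional $p$-Laplacian and for extremal operators are in \cite{OS} and \cite{CNP}. All these results require a sign near $x_0$. We remove this requirement and determine the whole range of growth rates which imply the Hopf Lemma.
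\medskip

We work with the operators and the functions of \cite{DSV}. Let $n\ge1$, $s\in(0,1)$ and
\begin{equation}\label{defL}
Lw(x):=\lim_{\e\searrow0}\int_{\R^n\setminus B_\e}\big(w(x)-w(x+y)\big)K(y)\,dy,\qquad K(y):=\frac{a(y/|y|)}{|y|^{n+2s}},
\end{equation}
where $a$ is an even measurable function on $S^{n-1}$ with $0<\lambda\le a\le\Lambda$. We call $u:\R^n\to\R$ \emph{admissible} if it is continuous and $\int_{\R^n}|u(y)|(1+|y|)^{-n-2s}\,dy<+\infty$. For an open set $\Omega$, the class $\Z_\Omega$ consists of the admissible functions for which the limit in \eqref{defL} exists at every $x\in\Omega$. We write $u^\pm:=\max\{\pm u,0\}$.

We say that $\Omega$ satisfies the \emph{interior Dini condition} at $x_0\in\pa\Omega$ if
\begin{equation}\label{dini}
\big\{x\in B_{r_0}(x_0):\ (x-x_0)\cdot\nu>|x-x_0|\,\omega(|x-x_0|)\big\}\subseteq\Omega
\end{equation}
for some $r_0>0$, some unit vector $\nu$ and some nondecreasing $\omega:[0,+\infty)\to[0,+\infty)$ with $\int_0^1\omega(t)\,\frac{dt}t<+\infty$. The interior sphere condition corresponds to a linear $\omega$. The conclusion that we are after is
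\begin{equation}\label{H}\tag{H}
\liminf_{\substack{x\to x_0\\ (x-x_0)\cdot\nu\ge\delta|x-x_0|}}\frac{u(x)}{|x-x_0|^s}>0\qquad\text{for every }\delta\in(0,1).
\end{equation}
We measure the growth of a function $f\ge0$ at $x_0$ by
\[
I_\gamma(f):=\int_{B_1(x_0)}\frac{f(y)}{|y-x_0|^{n+\gamma}}\,dy\in[0,+\infty].
\]
If $u(x_0)=0$ and $I_{2s}(u^-)<+\infty$, the operator can be evaluated at the boundary point itself, as a Lebesgue integral:
\[
Lu(x_0)=-\int_{\R^n}u(y)K(y-x_0)\,dy\in[-\infty,+\infty).
\]

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be an open set satisfying the interior Dini condition at $x_0\in\pa\Omega$. Let $u\in\Z_\Omega$ be such that $u(x_0)=0$ and $Lu$ is bounded from below in $\Omega$ near $x_0$.

Let $\gamma\in(s,2s]$ and suppose that $I_\gamma(u^-)<+\infty$. Then
\begin{equation}\label{crit}
\text{\eqref{H} holds}\quad\text{if and only if}\quad I_\gamma(u^+)=+\infty .
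\end{equation}
When $\gamma=2s$, these conditions are also equivalent to
\begin{equation}\label{jump}
Lu(x_0)<\liminf_{\Omega\ni x\to x_0}Lu(x).
\end{equation}
\end{theorem}

For linear problems, this says that the Hopf Lemma holds precisely when the equation, or the inequality, does not extend to the boundary point.

\begin{corollary}\label{cor}
Let $\Omega$ satisfy the interior Dini condition at $x_0$, and let $u\in\Z_\Omega$ with $u(x_0)=0$ and $I_{2s}(u^-)<+\infty$. Suppose that $Lu\ge V(x)u$ in $\Omega$, where either $V\in L^\infty(\Omega)$, or $V^-\in L^\infty(\Omega)$ and $u\ge0$ in $\Omega$ near $x_0$. Then
\[
\text{\eqref{H} holds}\iff Lu(x_0)<0\iff Lu(x_0)=-\infty .
\]
If $Lu=V(x)u$ in $\Omega$ with $V\in L^\infty(\Omega)$, then \eqref{H} fails if and only if $Lu(x_0)=0$.
\end{corollary}

We add some comments on these statements.

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~1.2]{DSV}. In that setting $u^-$ vanishes near $x_0$, and \eqref{growth} provides infinitely many disjoint balls each contributing at least a fixed amount to $I_{2s}(u^+)$. But much less is now sufficient. For instance, \eqref{H} holds if $I_{2s}(u^-)<+\infty$ and $u\ge|x-x_0|^{2s}/\big|\log|x-x_0|\big|$ near $x_0$ in some open cone with vertex $x_0$, which need not meet $\Omega$. The exponents $\gamma<2s$ allow negative parts much larger than $|x-x_0|^{2s}$, both inside and outside $\Omega$.
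\end{remark}

\begin{remark}
In \cite{DSV} the local sign makes $Lu^-$ bounded near $x_0$, so that $u^-$ can be inserted in a barrier. Our assumption gives no pointwise information of this kind. We estimate the effect of $u^-$ through the Poisson kernel of a convex subdomain touching $\pa\Omega$ at $x_0$. This kernel is singular along the whole boundary of the subdomain, and $I_\gamma(u^-)$ does not control the resulting integral. After an average over a suitable family of subdomains, however, the singularity is bounded by $|y-x_0|^{-n-\gamma}$. Averaging Poisson kernels of concentric balls is a classical device, see \cite{Bo}.
\end{remark}

If $u$ is nonnegative outside $\Omega$ near $x_0$, as in the Dirichlet problem, then the positivity inside $\Omega$ assumed in \cite{DSV} becomes a conclusion, and no regularity of the boundary is needed.

\begin{theorem}\label{thm:open}
Let $\Omega\subset\R^n$ be any open set and $x_0\in\pa\Omega$. Let $u\in\Z_\Omega$ satisfy $u(x_0)=0$, $I_{2s}(u^-)<+\infty$ and \eqref{jump}, and suppose that $u\ge0$ in $B_R(x_0)\setminus\Omega$ for some $R>0$.

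Then there are $\rho,c>0$ such that $u\ge c\,\xi$ in $B_\rho(x_0)$ for every continuous $\xi$ which satisfies $L\xi\le1$ in $\Omega\cap B_\rho(x_0)$ and vanishes elsewhere. In particular, $u>0$ in $\Omega\cap B_\rho(x_0)$, and there is $c'>0$ such that $u(x)\ge c'(r^2-|x-z|^2)^s$ in every ball $B_r(z)\subseteq\Omega\cap B_\rho(x_0)$.
\end{theorem}

The range of exponents in Theorem~\ref{thm:main} is the largest possible. For $\gamma<s$ the function $(x_n^+)^s$ violates \eqref{crit}, and the remaining exponents are excluded by the next result.

\begin{theorem}\label{thm:sharp}
Let $x_0=0$, and let $\mu:(0,1]\to(0,+\infty)$ be nondecreasing with $\int_0^1\mu(t)\,\frac{dt}t<+\infty$.
\begin{itemize}
\item[(i)] For every $L$ there is $u\in\Z_\Omega$, with $\Omega=\{x_n>0\}$, such that $Lu=0$ and $u>0$ in $\Omega$, and $I_s(u^-)<+\infty=I_s(u^+)$, but $u(x)=o(|x|^s)$ as $x\to0$. Moreover, the principal value $Lu(0)$ equals $-\infty$.
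\item[(ii)] For every $L$ there is $u\in\Z_{B_1}$ such that $Lu\ge0$ in $B_1$ and
\begin{equation}\label{twosided}
|x|^{2s}\mu(|x|)\le u(x)\le C|x|^{2s}\qquad\text{for }0<|x|<1 .
\end{equation}
\item[(iii)] If $n\ge2$ and $\e\in(0,1)$, there are a continuous even function $a$ with $|a-1|\le\e$, a potential $V\in L^\infty(B_1)$ and a solution $u\in\Z_{B_1}$ of $Lu=V(x)u$ in $B_1$ which satisfies \eqref{twosided}.
\end{itemize}
\end{theorem}

Part (i) also shows that $Lu(x_0)$ in \eqref{jump} cannot be understood merely as a principal value. With $\mu(t)=t^{\gamma-2s}$ and $\Omega=B_{1/2}(e_n/2)$, parts (ii) and (iii) disprove \eqref{crit} for every $\gamma>2s$. However, (ii) concerns supersolutions and (iii) uses a rough kernel, so one more question remains.

\begin{question}\label{Q2}
What is the critical growth for solutions of $(-\Delta)^su=V(x)u$?
\end{question}

The answer is $1+s$ rather than $2s$.

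\begin{theorem}\label{thm:frac}
Let $\Omega$ satisfy the interior Dini condition at $x_0$, let $V\in L^\infty(\Omega)$, and let $u\in\Z_\Omega$ solve $(-\Delta)^su=V(x)u$ in $\Omega$, with $u(x_0)=0$.
\begin{itemize}
\item[(i)] If $\gamma\in(s,1+s)$ and $I_\gamma(u^-)<+\infty$, then \eqref{H} holds if and only if $I_\gamma(u^+)=+\infty$.
\item[(ii)] If \eqref{dini} holds with a linear $\omega$ and $I_{1+s}(u^-)<+\infty$, then either \eqref{H} holds, or
\[
\frac1{r^n}\int_{B_r(x_0)}|u|\le Cr^{1+s}\qquad\text{for all }r\in(0,1).
\]
\end{itemize}
\end{theorem}

In particular, for these solutions the power $2s$ in \eqref{growth} can be replaced by $1+s$. An example in Appendix~\ref{app:ex} shows that (i) fails for $\gamma\ge1+s$ and that the bound in (ii) is attained. For zero exterior data and more regular domains and potentials, the absence of vanishing orders between $s$ and $1+s$ is known from the blow-up analysis in \cite{DFV}. In Theorem~\ref{thm:frac} the exterior values are not prescribed, and the domain is controlled only from the inside and at one point. We do not determine the critical exponent for solutions when $a$ is smooth but not constant.
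\medskip

Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}. Theorems~\ref{thm:open}, \ref{thm:sharp} and~\ref{thm:frac} are proved in Sections~\ref{sec:open}, \ref{sec:sharp} and~\ref{sec:frac}. The estimate of the Poisson kernel is proved in Appendix~\ref{app:poisson}.

\section{Proof of the Hopf criterion in Theorem~\ref{thm:main}}\label{sec:main}

The class \eqref{defL} is invariant under rigid motions, so from now on $x_0=0$ and $\nu=e_n$. The letters $C,c$ denote positive constants, which may change from line to line and may always depend on $n$, $s$ and $a$. We fix $\eta\in C_c^\infty(B_2,[0,1])$ with $\eta=1$ in $B_1$, and set $\eta_r:=\eta(\cdot/r)$, so that $|L\eta_r|\le Cr^{-2s}$.

In an inequality $Lv\le f$ we allow $Lv$ to take the value $-\infty$. We will often use the \emph{maximum principle}: if $v$ is admissible, $Lv\le0$ in a bounded open set $D$ and $v\le0$ outside $D$, then $v\le0$. Indeed, $Lv$ would be positive at a positive maximum.

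We recall two explicit solutions, see \cite{RO,RS}. For every unit vector $e$ and every ball $B_r(z)$,
\begin{equation}\label{explicit}
L\big[(x\cdot e)_+^s\big]=0\ \text{ in }\{x\cdot e>0\},\qquad L\big[(r^2-|x-z|^2)_+^s\big]=\kappa\ \text{ in }B_r(z),
\end{equation}
where $\kappa>0$ does not depend on $r$ and $z$. The second function attains its minimum at every point outside $B_r(z)$, and therefore
\begin{equation}\label{subsol}
L\big[(r^2-|x-z|^2)_+^s\big]\le\kappa\quad\text{in }\R^n .
\end{equation}

The first ingredient is an upper bound for the Poisson kernel of a convex set.

\begin{lemma}\label{lem:poisson}
There is $C_1>0$, depending only on $n$, $s$ and $a$, with the following property. Let $D\subseteq B_1$ be open and convex, let $d:=\dist(\cdot,\pa D)$, and let $v$ be admissible with $Lv\le0$ in $D$. Then
\[
v(x)\le C_1\,d(x)^s\int_{\R^n\setminus\overline D}\frac{v^+(y)}{d(y)^s\,(1+d(y))^s\,|x-y|^n}\,dy\qquad\text{for all }x\in D .
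\]
\end{lemma}

Bounds of this form are classical for the fractional Laplacian in $C^{1,1}$ domains \cite{ChSo}; see also \cite{KW} for Green function estimates with general kernels in $C^{1,\alpha}$ domains. We need a constant independent of the smoothness of $D$, so we give a proof in Appendix~\ref{app:poisson}.

The main step is a Hopf Lemma in which a positive right-hand side compensates for the negative part of the function.

\begin{proposition}\label{prop:key}
Assume \eqref{dini} and let $\gamma\in(s,2s]$. There is $C_0>0$, depending only on $n$, $s$, $a$, $\gamma$, $\omega$ and $r_0$, with the following property. If $\rho\in(0,r_0]$, $w\in\Z_{\Omega\cap B_\rho}$ and $Lw\ge m$ in $\Omega\cap B_\rho$ for a constant
\[
m>C_0\int_{\R^n}\frac{w^-(y)}{|y|^{n+\gamma}\,(\rho+|y|)^{2s-\gamma}}\,dy,
\]
then $w$ satisfies \eqref{H}.
\end{proposition}

\begin{proof}
We replace $w$ by $w(\rho\,\cdot)$ and $m$ by $\rho^{2s}m$. Since $\omega$ is nondecreasing, we may thus assume that $Lw\ge m$ in
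\[
\Omega':=\{x\in B_1:\ x_n>|x|\,\omega(r_0|x|)\},\qquad\text{with}\quad m>C_0\mathcal N,\quad \mathcal N:=\int_{\R^n}\frac{w^-(y)\,dy}{|y|^{n+\gamma}(1+|y|)^{2s-\gamma}} .
\]

\noindent\textbf{Step 1: a family of convex subdomains.}
Let $\alpha:=\gamma/s-1\in(0,1]$ and $\varphi(t):=\int_0^{2t}\omega(r_0\tau)\,d\tau$. The function $\varphi$ is convex and nondecreasing, and $t\,\omega(r_0t)\le\varphi(t)\le2t\,\omega(2r_0t)$. For $A\in[1,2]$ we define
\[
F_A(y):=\varphi(|y|)+A|y|^{1+\alpha}-y_n,\qquad D_A:=\{F_A<0\}.
\]
Each $D_A$ is an open convex subset of $\Omega'$. Since $\omega(0^+)=0$, it contains all the points close to the origin of any cone $\{x_n>\delta|x|\}$ with $\delta>0$.

Let $d_A:=\dist(\cdot,\pa D_A)$, and let $Q_A:=d_A^{-s}(1+d_A)^{-s}$ outside $\overline{D_A}$ and $Q_A:=0$ in $\overline{D_A}$. The functions $F_A$ are Lipschitz in $B_2$, uniformly in $A$, and $D_A\subseteq B_1$. Hence
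\begin{equation}\label{QA}
Q_A\le C F_A^{-s}\ \text{ in }B_2\setminus\overline{D_A}=B_2\cap\{F_A>0\},\qquad Q_A(y)\le C|y|^{-2s}\ \text{ for }|y|\ge2 .
\end{equation}
For fixed $y\ne0$, the map $A\mapsto F_A(y)$ is affine with slope $|y|^{1+\alpha}$, so that
\[
\int_{\{A\in[1,2]:\ F_A(y)>0\}}F_A(y)^{-s}\,dA\le\frac{|y|^{-s(1+\alpha)}}{1-s}=\frac{|y|^{-\gamma}}{1-s}.
\]
Therefore $\int_1^2Q_A(y)\,dA\le C|y|^{-\gamma}(1+|y|)^{\gamma-2s}$. By Tonelli's Theorem, we can fix $A\in[1,2]$ such that
\begin{equation}\label{goodA}
\int_{\R^n}\frac{w^-(y)\,Q_A(y)}{|y|^n}\,dy\le C\mathcal N .
\end{equation}

\noindent\textbf{Step 2: a subsolution.}
For small $\sigma>0$, let $\psi(y):=(2\sigma y_n-|y|^2)_+^s$. By \eqref{subsol}, $L\psi\le\kappa$ in $\R^n$. The support of $\psi$ need not lie in $\overline{D_A}$, and we now estimate the part which sticks out.

Put $\theta(t):=\varphi(t)/t+At^\alpha$, and take $\sigma<1$ so small that $\theta\le1/2$ in $(0,2\sigma]$ for all $A\in[1,2]$. If $y=tz$ with $|z|=1$, then $F_A(y)=t(\theta(t)-z_n)$ and $\psi(y)\le(2\sigma tz_n^+)^s$. Also, $\psi(y)=0$ for $t\ge2\sigma$. By \eqref{QA},
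\[
\int_{\R^n}\frac{\psi\,Q_A}{|y|^n}\,dy\le C(2\sigma)^s\int_0^{2\sigma}\int_{S^{n-1}\cap\{0<z_n<\theta(t)\}}\Big(\frac{z_n}{\theta(t)-z_n}\Big)^s dH^{n-1}_z\,\frac{dt}t\le C(2\sigma)^s\int_0^{2\sigma}\theta(t)\,\frac{dt}t
\]
(for $n=1$ the inner integral is over the empty set). By the Dini condition, we can fix $\sigma$, independently of $A$, $w$ and $m$, so that
\begin{equation}\label{goodsigma}
C_1\int_{\R^n}\frac{\psi\,Q_A}{|y|^n}\,dy\le\frac{(2\sigma)^s}2 .
\end{equation}

\noindent\textbf{Step 3: conclusion.}
The function $v:=\frac m\kappa\psi-w$ satisfies $Lv\le0$ in $D_A$ and $v^+\le\frac m\kappa\psi+w^-$. Since $d_A(x)\le x_n$ in $D_A$, Lemma~\ref{lem:poisson} gives
\begin{equation}\label{lower}
\frac{w(x)}{x_n^s}\ge\frac m\kappa\,\frac{\psi(x)}{x_n^s}-C_1\int_{\R^n}\Big(\frac m\kappa\psi(y)+w^-(y)\Big)\frac{Q_A(y)}{|x-y|^n}\,dy\qquad\text{for }x\in D_A .
\end{equation}
Let $x\to0$ with $x_n\ge\delta|x|$. Eventually $B_{\delta|x|/2}(x)\subseteq D_A$, and then $|y|\le(1+2/\delta)|x-y|$ for all $y\notin D_A$. So we can pass to the limit in \eqref{lower} by dominated convergence. Using \eqref{goodA}, \eqref{goodsigma} and $\psi(x)/x_n^s\to(2\sigma)^s$, we find
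\[
\liminf_{\substack{x\to0\\ x_n\ge\delta|x|}}\frac{w(x)}{x_n^s}\ge\frac{m\,(2\sigma)^s}{2\kappa}-C\mathcal N .
\]
The right-hand side is positive if $C_0$ is large enough.
\end{proof}

Next we turn \eqref{jump} into a positive right-hand side. The continuity of the tail is used in a similar way in \cite{DP}.

\begin{lemma}\label{lem:loc}
Let $\Omega$ be any open set with $0\in\pa\Omega$, and let $u\in\Z_\Omega$ satisfy $u(0)=0$, $I_{2s}(u^-)<+\infty$ and \eqref{jump}. Then there is $m>0$ such that, for every sufficiently small $r>0$, there is $\rho\in(0,r/2)$ with $L(\eta_ru)\ge m$ in $\Omega\cap B_\rho$.
\end{lemma}

\begin{proof}
Choose $\ell\in\R$ and $m>0$ with $Lu(0)<\ell-m$ and $\ell<\liminf_{\Omega\ni x\to0}Lu(x)$. For $|x|<r/2$ set
\[
T_r(x):=\int_{\R^n\setminus B_{r/2}}\big((1-\eta_r)u\big)(x+y)\,K(y)\,dy,
\]
so that $L(\eta_ru)=Lu+T_r$ in $\Omega\cap B_{r/2}$. Since $u^-K\in L^1(\R^n)$, we have $T_r(0)\to-Lu(0)$ as $r\searrow0$. Thus $T_r(0)>m-\ell$ for small $r$. Moreover, $T_r$ is continuous, because translations act continuously on $L^1\big(\R^n,(1+|y|)^{-n-2s}dy\big)$. Hence $T_r>m-\ell$ and $Lu>\ell$ in $\Omega\cap B_\rho$ if $\rho$ is small.
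\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{H} holds, then $u\ge c|x|^s$ in a cone near the origin, and so $I_\gamma(u^+)=+\infty$. For the other implications we distinguish two cases.
\medskip

\noindent\textbf{(1) The case $\gamma=2s$.}
If $I_{2s}(u^+)=+\infty$, then $Lu(0)=-\infty$ and \eqref{jump} holds. Suppose now that \eqref{jump} holds, and let $m$ be given by Lemma~\ref{lem:loc}. We take $r<r_0$ so small that this lemma applies and
\[
C_0\int_{B_{2r}}\frac{u^-(y)}{|y|^{n+2s}}\,dy<m .
\]
By Proposition~\ref{prop:key}, $\eta_ru$ satisfies \eqref{H}, and hence so does $u$.
\medskip

\noindent\textbf{(2) The case $\gamma\in(s,2s)$.}
We assume that \eqref{H} fails and show that $I_\gamma(u^+)<+\infty$. Reducing $r_0$, we have $Lu\ge-M$ in $\Omega\cap B_{r_0}$ for some $M\ge0$. For $\rho\in(0,r_0)$, let $w:=u-(1-\eta_{2\rho})u^+$. Then $w=u$ in $B_{2\rho}$, $w^-=u^-$, and
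\[
Lw\ge-M+c\int_{\R^n\setminus B_{4\rho}}\frac{u^+(y)}{|y|^{n+2s}}\,dy\qquad\text{in }\Omega\cap B_\rho .
\]
Fix $\gamma'\in(s,\gamma)$. As $w$ does not satisfy \eqref{H}, Proposition~\ref{prop:key} with exponent $\gamma'$ forces
\[
\int_{\R^n\setminus B_{4\rho}}\frac{u^+(y)}{|y|^{n+2s}}\,dy\le CM+C\int_{\R^n}\frac{u^-(y)}{|y|^{n+\gamma'}(\rho+|y|)^{2s-\gamma'}}\,dy\qquad\text{for all }\rho\in(0,r_0).
\]
We multiply by $\rho^{2s-\gamma-1}$ and integrate over $(0,r_0)$. On the right-hand side we use, for $|y|<1$,
\[
\int_0^{+\infty}\frac{\rho^{2s-\gamma-1}}{(\rho+|y|)^{2s-\gamma'}}\,d\rho=C|y|^{\gamma'-\gamma},
\]
and simply $\rho+|y|\ge|y|$ for $|y|\ge1$. The result is
\[
\int_{B_{r_0}}\frac{u^+(y)}{|y|^{n+\gamma}}\,dy\le C\left(M+I_\gamma(u^-)+\int_{\R^n\setminus B_1}\frac{u^-(y)}{|y|^{n+2s}}\,dy\right)<+\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Under either assumption on $V$ we have $\liminf_{\Omega\ni x\to0}Lu(x)\ge0$. So $Lu(0)<0$ implies \eqref{jump}, and the equivalences follow from Theorem~\ref{thm:main}.

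Let now $Lu=Vu$ with $V$ bounded. If $Lu(0)=0$, then \eqref{H} fails by the first part. Conversely, if \eqref{H} fails, then $Lu(0)\ge0$ and $I_{2s}(u^+)<+\infty$. The first part therefore applies to $-u$. Since $L(-u)(0)$ is finite, it is nonnegative, and so $Lu(0)=0$.
\end{proof}

\section{Arbitrary open sets and proof of Theorem~\ref{thm:open}}\label{sec:open}

We use the local bound for subsolutions, see \cite[Theorem~5.1]{CS} and \cite[Section~3.3]{FR}, in the following form. If $v$ is admissible, $M\ge0$ and $Lv\le M$ in $B_r(z)\cap\{v>0\}$, then
\begin{equation}\label{localbound}
\sup_{B_{r/2}(z)}v^+\le Cr^{2s}\left(M+\int_{\R^n}\frac{v^+(y)}{(r+|y-z|)^{n+2s}}\,dy\right).
\end{equation}
The cited result is stated for viscosity subsolutions, and it applies to $v^+$. Indeed, if a test function $\phi\ge v^+$ touches $v^+$ at $x\in B_r(z)$, then $L\phi(x)\le Lv(x)\le M$ when $v(x)>0$, and $L\phi(x)\le0$ otherwise.

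The next argument is in the spirit of the almost positivity lemmas used for obstacle problems, see \cite{CRS}.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $m$ be given by Lemma~\ref{lem:loc}, and let $\e>0$. We take $r<R$ so small that $\int_{B_{2r}}u^-|y|^{-n-2s}\,dy\le\e$, and $\rho$ as in that lemma. The function $v:=-\eta_ru$ satisfies $Lv\le-m$ in $\Omega\cap B_\rho$, a set which contains $B_\rho\cap\{v>0\}$. By \eqref{localbound}, $v\le C_2\e\rho^{2s}$ in $B_{\rho/2}$, with $C_2$ independent of $\e$ and $\rho$. Consequently
\[
\tilde v:=v-(1-\eta_{\rho/4})v^+-C_2\e\rho^{2s}(1-\eta_{\rho/16})
\]
is nonpositive outside $\Omega\cap B_{\rho/8}$. In this set,
\[
L\tilde v\le-m+C\int_{\R^n\setminus B_{\rho/4}}\frac{v^+(y)}{|y|^{n+2s}}\,dy+C\e\le-m+C\e .
\]
If $\e$ is small, the maximum principle gives $\tilde v\le0$, and therefore $u\ge0$ in $B_{\rho/16}$.

We now apply Lemma~\ref{lem:loc} again, with a radius $r'<\rho/32$. Then $\eta_{r'}u\ge0$ in $\R^n$, and $L(\eta_{r'}u)\ge m$ in $\Omega\cap B_{\rho'}$ for some $\rho'<r'/2$. By the maximum principle, the first claim holds with radius $\rho'$ and $c=m$. The other claims follow from \eqref{subsol}.
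\end{proof}

\section{Optimality of the exponents and proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
For $\tau\in[s,3s/2]$ and $x_n>0$, homogeneity gives
\[
L\big[(x_n^+)^\tau\big]=p(\tau)\,x_n^{\tau-2s},\qquad L\big[(x_n^-)^\tau\big]=-q(\tau)\,x_n^{\tau-2s},
\]
where $p$ and $q$ are smooth and $q>0$. By \eqref{explicit}, $p(s)=0$, so $|p(\tau)/q(\tau)|\le C(\tau-s)$. The function
\[
u(x):=\int_s^{3s/2}\Big((x_n^+)^\tau+\frac{p(\tau)}{q(\tau)}(x_n^-)^\tau\Big)\,d\tau
\]
is admissible, is smooth and positive in $\Omega$, and solves $Lu=0$ there. Moreover,
\[
u(x)=\frac{x_n^s-x_n^{3s/2}}{|\log x_n|}\ \text{ if }0<x_n<\frac12,\qquad|u(x)|\le\frac{C|x_n|^s}{\log^2|x_n|}\ \text{ if }-\frac12<x_n<0 .
\]
Hence $I_s(u^-)<+\infty=I_s(u^+)$ and $u(x)=o(|x|^s)$. Also, $u(y)+u(-y)\ge c|y_n|^s/\big|\log|y_n|\big|$ for small $|y|$, so the principal value $Lu(0)$ is $-\infty$.
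\end{proof}

In the remaining two parts we set $\mu_j:=\mu(2^{-j})$, so that $\sum_{j\ge0}\mu_j<+\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $\chi\in C_c^\infty(B_2\setminus\overline{B_{1/4}},[0,1])$ be equal to $1$ where $1/2\le|x|\le1$, and let $w(x):=\sum_{j\ge0}\mu_j2^{-2sj}\chi(2^jx)$. Then $w$ satisfies \eqref{twosided}. The truncated integrals defining $L\chi$ are uniformly bounded, so $w\in\Z_{\R^n}$ and $|Lw|\le C\sum_j\mu_j$. It suffices to take $u:=w-M\chi(\cdot-4e_n)$ with $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii)]
\noindent\textbf{Step 1: a solution for every continuous $a$.}
Let $\chi\in C_c^\infty(B_5\setminus\overline{B_2},[0,1])$ be radial and equal to $1$ where $3\le|y|\le4$. We set $k:=\chi K$ and
\[
w(x):=\frac1{(2\pi)^n}\int_{\R^n}\big(1-\cos(x\cdot\xi)\big)\frac{|\hat k(\xi)|^2}{S(\xi)}\,d\xi,\qquad\text{where}\quad S(\xi):=\int_{\R^n}\big(1-\cos(y\cdot\xi)\big)K(y)\,dy .
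\]
The symbol $S$ is comparable to $|\xi|^{2s}$, $\hat k\in L^2\cap L^\infty$ and $n>2s$. Thus $w$ is bounded and continuous. Since $\hat k(0)>0$ and $1-\cos t\le2|t|^{2s}$,
\begin{equation}\label{wbounds}
c|x|^2\le w(x)\le C|x|^{2s}\qquad\text{in }B_1 .
\end{equation}
The symbols of the truncated operators in \eqref{defL} are nonnegative and increase to $S$. Hence $w\in\Z_{\R^n}$ and
\[
Lw(x)=-\frac1{(2\pi)^n}\int_{\R^n}\cos(x\cdot\xi)\,|\hat k(\xi)|^2\,d\xi=-\int_{\R^n}k(y)\,k(y-x)\,dy .
\]
Let $u:=w-\chi^2K$, which is continuous and equals $w$ in $B_2$. For $x\in B_1$,
\begin{align*}
Lu(x)&=\int_{\R^n}K(y)K(y-x)\,\chi(y)\big(\chi(y)-\chi(y-x)\big)\,dy\\
&=\frac12\int_{\R^n}K(y)K(y-x)\big(\chi(y)-\chi(y-x)\big)^2\,dy,
\end{align*}
where we symmetrized by the substitution $y\mapsto x-y$. Therefore $0\le Lu\le C|x|^2$ in $B_1$. By \eqref{wbounds}, $Lu=Vu$ in $B_1$ with $V$ bounded. Since $u$ can be multiplied by a constant, it remains to choose $a$ so that
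\begin{equation}\label{goal}
w(x)\ge c|x|^{2s}\mu(|x|)\qquad\text{for small }|x| .
\end{equation}

\noindent\textbf{Step 2: the choice of $a$.}
We may assume that $\mu(t)\ge\sqrt t$. Choose $\ell_j>0$ with $\sum_j\ell_j\le1/8$ and $\mu_j/\ell_j\to0$. Let $h_j:=\e'\sqrt{\mu_j/\ell_j}$, with $\e'>0$ so small that $h_j\le\e$ for all $j$. Then
\begin{equation}\label{limits}
h_j\to0,\qquad2^jh_j\to+\infty,\qquad2^j\ell_j\to+\infty .
\end{equation}
Take disjoint open intervals $J_j\subseteq(3/4,7/8)$ of length $\ell_j$. Let $b$ be a continuous function, vanishing outside their union, such that $|b|\le h_j$ in $J_j$ and $b(t)=h_j\sin(2^jt)$ in the middle half of $J_j$. We define
\[
a(y/|y|):=1+b(\vartheta(y)),\qquad\text{where}\quad\vartheta(y):=\frac{\max_i|y_i|}{|y|}.
\]
Where $\vartheta\in(3/4,7/8)$, the maximum is attained by a single index. So $\vartheta$ is smooth there, and $|\nabla\vartheta|$ is comparable to $1/|y|$.
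\medskip

\noindent\textbf{Step 3: proof of \eqref{goal}.}
Fix a nontrivial $\chi_1\in C_c^\infty((3,4),[0,1])$, and let $\zeta(y):=\chi_1(|y|)\,\beta_j(\vartheta(y))$. Here $\beta_j$ is a smooth cutoff supported in the middle quarter of $J_j$, equal to $1$ in its middle eighth, and with $|\beta_j'|\le C/\ell_j$. We write $N=2^j$, $h=h_j$, $\ell=\ell_j$, and take $j$ large. By \eqref{limits}, in the $1/N$-neighborhood of $\supp\zeta$ the function $k$ is smooth, with $|\nabla k|\le ChN$ and $|D^2k|\le ChN^2$. There, the angular part of $\nabla k$ has modulus at least $chN|\cos(N\vartheta)|$. Hence
\[
|\supp\zeta|\le C\ell,\qquad|\nabla\zeta|\le CN,\qquad\int_{\R^n}\zeta\,|\nabla k|^2\ge ch^2N^2\ell .
\]
Both $\zeta$ and $k$ are invariant under permutations and sign changes of the coordinates. Thus $\int\zeta\,(\pa_ek)^2=\frac1n\int\zeta\,|\nabla k|^2$ for every unit vector $e$.

Let $x=te$ with $t>0$, and let $\phi:=\zeta\,\pa_ek$. By Taylor's formula there is $c_0\in(0,1)$ such that
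\[
\int_{\R^n}\big(k(y+x)-k(y)\big)\phi(y)\,dy\ge c\,t\,h^2N^2\ell\qquad\text{whenever }tN\le c_0 .
\]
On the other hand, $\|\phi\|_{L^2}^2\le Ch^2N^2\ell$ and $\|\nabla\phi\|_{L^2}^2\le Ch^2N^4\ell$, so $\int S|\hat\phi|^2\le Ch^2N^{2+2s}\ell$ by interpolation. By Plancherel's Theorem and the Cauchy--Schwarz inequality,
\[
\left(\int_{\R^n}\big(k(y+x)-k(y)\big)\phi(y)\,dy\right)^2\le C\,w(x)\int_{\R^n}S|\hat\phi|^2 .
\]
It follows that $w(x)\ge ct^2N^{2-2s}h^2\ell\ge ct^2N^{2-2s}\mu_j$. Given a small $t$, we choose $j$ with $c_0/2<2^jt\le c_0$. Then $\mu_j\ge\mu(t)$, and \eqref{goal} follows.
\end{proof}

\section{Solutions for the fractional Laplacian and proof of Theorem~\ref{thm:frac}}\label{sec:frac}

In this section $L=(-\Delta)^s$, that is, $a$ is constant. If \eqref{H} fails, Corollary~\ref{cor} says that the Kelvin transform of $u$ is integrable and has zero mean. We will deduce its decay by testing the equation with functions $\phi$, supported in a half-space, for which $L\phi$ is almost minimal at the origin.

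\begin{lemma}\label{lem:test}
For every $\e\in(0,1)$ there is $\phi_\e\in C_c^\infty(\{y_n>\e\})$ such that, for all $y\in\R^n$,
\begin{gather}
0\le\phi_\e(y)\le C|y|^{2s}\min\{|y|,1\}^{1-s},\label{test1}\\
c\,\mathbf 1_{\{|y|\ge1\}}-C\min\{|y|,\e\}^{1-s}\le L\phi_\e(y)-L\phi_\e(0)\le C\min\{|y|,1\}^{1-s},\label{test2}
\end{gather}
with $c,C>0$ independent of $\e$.
\end{lemma}

\begin{proof}
The distribution $L[(y_n^+)^s]$ vanishes for $y_n>0$ and equals $-c|y_n|^{-s}$ for $y_n<0$. It depends only on $y_n$ and is homogeneous of degree $-s>-1$, so it has no part supported in $\{y_n=0\}$. Hence $f(y):=\int_0^1(y_n-t)_+^s\,dt$ satisfies, in the sense of distributions,
\[
Lf(y)=-c\big((1-y_n)_+^{1-s}-(-y_n)_+^{1-s}\big).
\]
In particular, $Lf(0)<0$ and $Lf(y)-Lf(0)\ge c\min\{|y_n|,1\}$.

Let $f_1\in C_c^\infty(B_{1/2}(e_n))$ be nonnegative, nontrivial and radial about $e_n$. Then $Lf_1$ is bounded and Lipschitz. Outside $B_{1/2}(e_n)$ it is a negative, strictly increasing function of $|y-e_n|$. Writing $y=(y',y_n)$, we get
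\[
Lf_1(y)-Lf_1(0)\ge c\,\mathbf 1_{\{|y'|\ge1/2\}}-C\min\{|y_n|,1\}.
\]
Let $\Psi:=Af+f_1$, with $A$ a large constant, and $G:=L\Psi$. Then $G$ is bounded, is globally H\"older continuous with exponent $1-s$, and satisfies $G(0)<0$ and $G-G(0)\ge c\,\mathbf 1_{\{|y|\ge1\}}$. Since $\eta_NG-G(0)=\eta_N(G-G(0))+(1-\eta_N)|G(0)|$, we have, uniformly in $N\ge1$,
\begin{equation}\label{GN}
c\,\mathbf 1_{\{|y|\ge1\}}\le\eta_N(y)G(y)-G(0)\le C\min\{|y|,1\}^{1-s}.
\end{equation}

Take a probability density $\varrho\in C_c^\infty(B_1(2e_n))$, and set $\varrho_\e:=\e^{-n}\varrho(\cdot/\e)$, $\Psi_\e:=\varrho_\e*\Psi$ and $\phi_\e:=\eta_N\Psi_\e$, with $N=N(\e)\ge1$ to be chosen. Then $\phi_\e\in C_c^\infty(\{y_n>\e\})$, and \eqref{test1} follows from $0\le\Psi\le C\min\{(y_n^+)^{1+s},(y_n^+)^s\}$. Moreover, $L\phi_\e=\eta_N\,(\varrho_\e*G)+E_N$, where
\[
E_N(y):=\Psi_\e(y)L\eta_N(y)-\int_{\R^n}\big(\eta_N(y)-\eta_N(y+z)\big)\big(\Psi_\e(y)-\Psi_\e(y+z)\big)K(z)\,dz .
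\]
The function $\Psi_\e$ is globally H\"older continuous with exponent $s$, and $|L\eta_N(y)|\le CN^{-2s}(1+|y|/N)^{-n-2s}$. Thus $|E_N|\le C_\e N^{-s}$. The same bound holds for $\nabla E_N$, since $\nabla\Psi_\e$ is also globally H\"older continuous with exponent $s$. We fix $N$ so large that $|E_N(y)-E_N(0)|\le\min\{|y|,\e\}^{1-s}$ for all $y$.

Finally, $\eta_N(\varrho_\e*G-G)$ is bounded by $C\e^{1-s}$, and its H\"older seminorm of exponent $1-s$ in $B_1$ is bounded by $C$. So it differs from its value at the origin by at most $C\min\{|y|,\e\}^{1-s}$. Together with \eqref{GN}, this proves \eqref{test2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
By Theorem~\ref{thm:main}, we only have to consider $\gamma\in(2s,1+s]$, where $\gamma=1+s$ corresponds to (ii). Since \eqref{H} implies $I_\gamma(u^+)=+\infty$, we assume from now on that \eqref{H} fails. As $I_{2s}(u^-)\le I_\gamma(u^-)<+\infty$, Corollary~\ref{cor} gives
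\begin{equation}\label{zero}
I_{2s}(|u|)<+\infty\qquad\text{and}\qquad Lu(0)=0 .
\end{equation}

\noindent\textbf{Step 1: weak formulation.}
Let $M:=\|V\|_{L^\infty(\Omega)}$. We claim that
\begin{equation}\label{weak}
\left|\int_{\R^n}u\,L\phi\right|\le M\int_{\R^n}|u|\,|\phi|\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}
Recall (see \cite{Bu}) that, for an admissible $g$, the function equal to $g$ outside $B_r$ and to
\begin{equation}\label{riesz}
c_{n,s}\int_{\R^n\setminus B_r}\Big(\frac{r^2-|x|^2}{|y|^2-r^2}\Big)^s\frac{g(y)}{|x-y|^n}\,dy
\end{equation}
in $B_r$ is continuous in $\R^n$ and $s$-harmonic in $B_r$. Let $\Gamma_r$ be the kernel in \eqref{riesz} at $x=0$, and let $L_rg:=\kappa r^{-2s}(g-\Gamma_r*g)$. By \eqref{explicit} and the maximum principle, if $g\in\Z_{B_r(x)}$, then $L_rg(x)$ lies between the infimum and the supremum of $Lg$ in $B_r(x)$. Applying this to $\phi$ and to $u$, and letting $r\searrow0$ in $\int u\,L_r\phi=\int\phi\,L_ru$, we obtain \eqref{weak}.
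\medskip

\noindent\textbf{Step 2: Kelvin transform.}
Write $g^*(x):=|x|^{2s-n}g(x/|x|^2)$. For $\phi\in C_c^\infty(\R^n\setminus\{0\})$ one has $L\phi^*(x)=|x|^{-n-2s}(L\phi)(x/|x|^2)$, see \cite{BZ}. Let $U:=u^*$. Under the inversion $y=x/|x|^2$, the measure $u(x)|x|^{-n-2s}dx$ becomes $U(y)\,dy$. Hence, by \eqref{zero},
\[
U\in L^1(\R^n),\qquad\int_{\R^n}U=0,\qquad I_{2s+\beta}(u^\pm)=\int_{\R^n\setminus B_1}U^\pm(y)\,|y|^\beta\,dy\quad\text{for all }\beta\ge0 .
\]
Let $\Omega^*$ be the image of $\Omega$ under the inversion. Applied to $\phi^*$, inequality \eqref{weak} reads
\[
\left|\int_{\R^n}U\,L\phi\right|\le M\int_{\R^n}|U|\,|y|^{-4s}\,|\phi|\qquad\text{for all }\phi\in C_c^\infty(\Omega^*).
\]
We take $\phi=\phi_\e(\cdot/R)$. Since $U$ has zero mean, we may replace $L\phi$ by $L\phi-L\phi(0)$. Setting $E(R):=\int_{\R^n\setminus B_R}|U|$, we deduce from Lemma~\ref{lem:test} that
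\begin{equation}\label{decay}
\begin{split}
E(R)\le{}&C\int_{\R^n}U^-\min\Big\{\frac{|y|}R,1\Big\}^{1-s}dy+C\int_{\R^n}|U|\min\Big\{\frac{|y|}R,\e\Big\}^{1-s}dy\\
&+CM\int_{\R^n\setminus B_{\e R}}\frac{|U|}{|y|^{2s}}\min\Big\{\frac{|y|}R,1\Big\}^{1-s}dy,
\end{split}
\end{equation}
provided that $R\,\supp\phi_\e\subset\Omega^*$. Here $C$ is independent of $\e$ and $R$.
\medskip

\noindent\textbf{Step 3: proof of (i).}
Let $\beta:=\gamma-2s\in(0,1-s)$ and fix $\beta'\in(\beta,1-s)$. For fixed $\e$, the support of $\phi_\e$ is a compact subset of $\{y_n>0\}$. So, by \eqref{dini}, inequality \eqref{decay} holds for all large $R$. The sum of its last two terms is at most
\[
C\big(\e^{1-s-\beta'}+M(\e R)^{-2s}\big)\int_{\R^n}|U|\min\Big\{\frac{|y|}R,1\Big\}^{\beta'}dy,
\]
and this integral equals $\beta'R^{-\beta'}\int_0^RE(t)\,t^{\beta'-1}dt$. Choosing first $\e$ small and then $R_1$ large, we get
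\[
E(R)\le C\int_{\R^n}U^-\min\Big\{\frac{|y|}R,1\Big\}^{1-s}dy+\frac{\beta'-\beta}{2R^{\beta'}}\int_0^RE(t)\,t^{\beta'-1}\,dt\qquad\text{for }R\ge R_1 .
\]
We multiply by $R^{\beta-1}$ and integrate over $(R_1,T)$, which gives
\[
\int_{R_1}^TE(R)\,R^{\beta-1}\,dR\le C\int_{\R^n}U^-|y|^\beta\,dy+\frac12\int_0^TE(t)\,t^{\beta-1}\,dt .
\]
As $E$ is bounded, we can absorb the last term and let $T\to+\infty$. Thus $\int_{\R^n}|U|\,|y|^\beta\,dy<+\infty$, and in particular $I_\gamma(u^+)<+\infty$.
\medskip

\noindent\textbf{Step 4: proof of (ii).}
Now $\Omega$ contains a ball $B_r(re_n)$, so $\Omega^*\supseteq\{y_n>R_0\}$ with $R_0:=1/(2r)$. For $R>R_0$ we can therefore use \eqref{decay} with $\e=R_0/R$:
\[
E(R)\le\frac C{R^{1-s}}\left(\int_{\R^n}U^-|y|^{1-s}\,dy+R_0^{1-s}\int_{\R^n}|U|\,dy+M\int_{\R^n\setminus B_{R_0}}|U|\,|y|^{1-3s}\,dy\right).
\]
The first integral is finite because $I_{1+s}(u^-)<+\infty$. The last one is finite by Step~3, which applies to every $\beta\in(0,1-s)$. Undoing the inversion, we find $\int_{B_t}|u|\,|x|^{-n-2s}\,dx\le Ct^{1-s}$ for small $t$, and (ii) follows.
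\end{proof}

\appendix

\section{An example at the exponent $1+s$}\label{app:ex}

For $|x|<R$, the average of $|x-y|^{-n}$ over $y\in\pa B_R$ is $R^{2-n}/(R^2-|x|^2)$. So, by \eqref{riesz}, the $s$-harmonic function in $B_1$ with radial exterior datum $g(|y|)$ is
\[
u(x)=c\,(1-|x|^2)^s\int_1^{+\infty}\frac{R\,g(R)}{(R^2-1)^s\,(R^2-|x|^2)}\,dR .
\]
Let $p_1$ and $p_2$ be continuous probability densities supported in $(2,3)$ and $(4,5)$, respectively, and define $g$ by $cRg(R)=(R^2-1)^{1+s}(p_2(R)-p_1(R))$. Since $\frac{R^2-1}{R^2-|x|^2}=1-\frac{1-|x|^2}{R^2-|x|^2}$, we obtain
\[
u(x)=(1-|x|^2)_+^{1+s}\int_2^5\frac{p_1(R)-p_2(R)}{R^2-|x|^2}\,dR\qquad\text{for }|x|<2 .
\]
For $|x|\le1$ the last integral is at least $\frac19-\frac1{15}>0$. Thus, near any $x_0\in\pa B_1$, the function $u$ is nonnegative and comparable to $(1-|x|)_+^{1+s}$. Therefore \eqref{H} fails although $I_\gamma(u^+)=+\infty$ for all $\gamma\ge1+s$, and the bound in Theorem~\ref{thm:frac}(ii) is attained.

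\section{Proof of Lemma~\ref{lem:poisson}}\label{app:poisson}

We use the following facts from \cite{RO,RS}. If $D$ is a bounded $C^{1,1}$ domain and $f\in C^\infty(\overline D)$, the problem $Lw=f$ in $D$, $w=0$ outside $D$, has a unique weak solution $w=G_Df$. It belongs to $C^s(\R^n)\cap C^{2s+\alpha}_{\rm loc}(D)$ for some $\alpha>0$, and solves the equation pointwise. By the weak formulation, $\int_Df_1\,G_Df_2=\int_Df_2\,G_Df_1$.

We also need a barrier. Given an open half-space $H$ and $r>0$, let $h:=\dist(\cdot,\R^n\setminus H)^s$ and $\Phi_{H,r}:=F(h)$, where $F(t):=r^{2s}t/(r^s+t)$. Then
\begin{equation}\label{barrier}
0\le\Phi_{H,r}\le r^sh\ \text{ in }\R^n,\qquad L\Phi_{H,r}\ge\frac{c\,r^{2s}}{(r^s+h)^2}\ \text{ in }H .
\end{equation}
Indeed, $Lh=0$ in $H$ by \eqref{explicit}, so for $x\in H$
\[
L\Phi_{H,r}(x)=\int_{\R^n}\Big(F(h(x))-F(h(y))-F'(h(x))\big(h(x)-h(y)\big)\Big)K(x-y)\,dy .
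\]
The bracket is nonnegative by concavity, and for $y\notin H$ it equals $r^{2s}h(x)^2/(r^s+h(x))^2$. Since $\int_{\R^n\setminus H}K(x-y)\,dy\ge c\,h(x)^{-2}$, this proves \eqref{barrier}.

\begin{lemma}\label{lem:W}
Let $D\subseteq B_2$ be a convex $C^{1,1}$ domain, $d:=\dist(\cdot,\pa D)$ and $y\notin\overline D$. Then $W:=G_D\big(|\cdot-y|^{-n-2s}\big)$ satisfies
\[
0\le W(x)\le\frac{C\,d(x)^s}{d(y)^s\,(1+d(y))^s\,|x-y|^n}\qquad\text{for all }x\in D,
\]
with $C$ depending only on $n$, $s$ and $a$.
\end{lemma}

\begin{proof}
We have $W\ge0$ by the maximum principle. Fix $x\in D$ and let $\delta:=d(y)$. Let $H_x\supseteq D$ be a supporting half-space at a point of $\pa D$ closest to $x$, so that $\dist(x,\pa H_x)=d(x)$.

If $\delta\ge1$, then $|z-y|$ is comparable to $\delta$ for $z\in D$, and $L\Phi_{H_x,1}\ge c$ in $D$. Hence $W\le C\delta^{-n-2s}\Phi_{H_x,1}$, which gives the claim at $x$.

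Let now $\delta<1$, and set $r:=|x-y|/4\ge\delta/4$ and $M:=r^{s-n}\delta^{-s}$. We have to prove that
\begin{equation}\label{Wgoal}
W(x)\le CM\,\big(d(x)/r\big)^s .
\end{equation}
Take a half-space $H\supseteq D$ with $y\in\pa H$, and let $f(z):=r^{2s}(r+|z-y|)^{-2s}$. By \eqref{barrier} and the maximum principle, $G_Df(z)\le C\Phi_{H,r}(z)\le Cr^s|z-y|^s$. By the symmetry of $G_D$,
\[
\int_DWf=\int_D\frac{G_Df(z)}{|z-y|^{n+2s}}\,dz\le Cr^s\int_{\R^n\setminus B_\delta(y)}\frac{dz}{|z-y|^{n+s}}\le Cr^s\delta^{-s}.
\]
Since $r+|z-y|\le5(r+|z-x|)$, this implies
\begin{equation}\label{Wtail}
\int_{\R^n}\frac{W(z)}{(r+|z-x|)^{n+2s}}\,dz\le CMr^{-2s}.
\end{equation}
Also, $LW\le r^{-n-2s}\le CMr^{-2s}$ in $D\cap B_r(x)$. By \eqref{localbound}, $W\le C_3M$ in $B_{r/2}(x)$ for some constant $C_3$. This proves \eqref{Wgoal} if $d(x)\ge r$.

If $d(x)<r$, consider
\[
\widetilde W:=\eta_{r/4}(\cdot-x)\,W-C_3M\big(1-\eta_{r/16}(\cdot-x)\big).
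\]
This function is nonpositive outside $D\cap B_{r/8}(x)$. In this set we have $L\widetilde W\le CMr^{-2s}$ by \eqref{Wtail}, and $L\Phi_{H_x,r}\ge c$ by \eqref{barrier}. Hence $\widetilde W\le CMr^{-2s}\Phi_{H_x,r}$, and evaluating at $x$ we obtain \eqref{Wgoal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
For $t>0$, the set $D^t:=\{\dist(\cdot,D)<t\}$ is convex and of class $C^{1,1}$. Let $\e\in(0,1/6)$. We take a continuous $\zeta:\R^n\to[0,1]$ with $\zeta=0$ in $D^{2\e}$ and $\zeta=1$ outside $D^{3\e}$, and we set $g:=\zeta v^+$, $\Sigma:=D^{6\e}\setminus D^{5\e}$,
\[
W_1:=G_{D^\e}\left(\Lambda\int_{\R^n}\frac{g(y)\,dy}{|\cdot-y|^{n+2s}}\right)\qquad\text{and}\qquad W_2:=G_{D^{4\e}}\left(\int_\Sigma\frac{dy}{|\cdot-y|^{n+2s}}\right).
\]
Both functions are nonnegative, and $L(g+W_1)\ge0$ and $LW_2\ge0$ in $D$.

Let $z\in D^{3\e}\setminus D$. By convexity, $\Sigma\cap B_{6\e}(z)$ contains a ball of radius $\e/2$. Hence $LW_2\ge c\,\e^{-2s}$ in $B_\e(z)\subseteq D^{4\e}$. Comparing with the second function in \eqref{explicit}, we get $W_2(z)\ge c_1$, with $c_1>0$ independent of $\e$ and $z$. Thus, with $M:=c_1^{-1}\sup_{B_2}v^+$, we have $v\le g+W_1+MW_2$ outside $D$. By the maximum principle,
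\begin{equation}\label{final}
v(x)\le W_1(x)+MW_2(x)\qquad\text{for }x\in D .
\end{equation}

We estimate both terms by integrating the bound of Lemma~\ref{lem:W} with respect to $y$. This is legitimate since the solution operators are linear and, by the maximum principle, continuous in the uniform norm. We have $\dist(x,\pa D^\e)=d(x)+\e$, and $\dist(y,D^\e)\ge d(y)/2$ wherever $g(y)\ne0$. Therefore
\[
W_1(x)\le C\,(d(x)+\e)^s\int_{\R^n\setminus\overline D}\frac{v^+(y)}{d(y)^s\,(1+d(y))^s\,|x-y|^n}\,dy .
\]
Moreover, $|\Sigma|\le C\e$ by convexity, so $W_2(x)\le C\,d(x)^{-n}\e^{1-s}$. The lemma follows by letting $\e\searrow0$ in \eqref{final}.
\end{proof}

\end{document}
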